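\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\own}{\mathsf{own}}
\newcommand{\ov}{\mathsf{ov}}

\title{A Nearly Quadratic Gap Between the Gyrochromatic\\ and Fractional Chromatic Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gyrochromatic number $\chi_g$ is the variant of the fractional chromatic number $\chi_f$ in which the color sets of all the vertices must be translates of a single set. Candela et al.~\cite{CCH} asked whether $\chi_g$ is bounded by a function of $\chi_f$, and observed that this is a question about the Kneser graphs $K(n,k)$, for which $\chi_f=n/k$.

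In this paper, we determine the gyrochromatic number of $K(n,k)$ up to a constant factor for all $k\le n^{1/2-\epsilon}$: it is $\Theta_\epsilon(n)$. Thus there are graphs with $\chi_g\ge\chi_f^{2-o(1)}$, and no linear bound or polynomial bound of degree below two holds. Whether some larger function gives a bound remains open. The proof uses a maximum entropy argument to distribute coincidences between translates evenly over the group, and then repeatedly shrinks the intersections of the $k$-sets involved.

As an application, we show that in Levine's hat puzzle with many players and black hats of probability $p$, every additive strategy wins with probability at most $p^{2-o(1)}$ as $p\to0$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A fractional coloring of a graph $G$ gives every vertex a subset of the circle $\mathbb{R}/\Z$ of measure $1/z$, so that adjacent vertices get disjoint sets. The least possible $z$ is the fractional chromatic number $\chi_f(G)$. If the sets are required to be arcs, we get the circular chromatic number $\chi_c(G)$, whose ceiling is the chromatic number $\chi(G)$. An intermediate requirement is that the sets be translates of one Borel set. The infimum of the possible values of $z$ is then the \emph{gyrochromatic number} $\chi_g(G)$. This notion arose in work of Avila and Candela~\cite{AC} in ergodic theory, and was developed as a graph parameter by Candela, Catal\'a, Hancock, Kabela, Kr\'al', Lamaison and Vena~\cite{CCH}.

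We have $\chi_f\le\chi_g\le\chi_c$, and both inequalities can be strict~\cite{CCH}. The second gap can be as large as possible, in that $\chi_c$ is not bounded by any function of $\chi_g$~\cite{CCH}. The same phenomenon underlies K\v{r}\'i\v{z}'s separation of topological and measurable recurrence~\cite{Kriz}. For the first gap, Problem~2 of~\cite{CCH} asks whether there is a function $F$ with $\chi_g(G)\le F(\chi_f(G))$ for every graph $G$. As noted there, it is enough to consider the Kneser graphs $K(n,k)$, whose vertices are the $k$-element subsets of $[n]$, with disjoint sets adjacent. They satisfy $\chi_f=n/k$ and $\chi=n-2k+2$~\cite{Lovasz}.

Our main result is that the gyrochromatic number has the order of the chromatic number for $k$ up to almost $\sqrt n$.

\begin{theorem}
\label{thm:main}
For every $0<\epsilon<\frac12$, there exists $c_\epsilon>0$ such that for all $n\ge 2k$ with $1\le k\le n^{1/2-\epsilon}$,
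\[
c_\epsilon n\le\chi_g(K(n,k))\le n .
\]
In particular, there is a sequence of graphs with $\chi_f\to\infty$ and $\chi_g\ge\chi_f^{\,2-o(1)}$.
\end{theorem}

To our knowledge, no polynomial separation between the two parameters was known. Theorem~\ref{thm:main} falls short of a full answer to the problem of~\cite{CCH}. It shows that $F$ must grow almost quadratically, but not that $F$ fails to exist.

The problem is closely related to Levine's hat puzzle. Each of $t$ players wears a tall stack of hats, and each hat is black with probability $p$ independently. Every player sees the other stacks and names a position in her own, and the team wins if all the named hats are black. Levine conjectured, for $p=\frac12$, that the best winning probability tends to $0$ as $t$ grows. The probability is known to decrease strictly with $t$~\cite{BFG,AFKK}, and the conjecture is open.

The asymptotically best known strategy for $p=\frac12$, attributed to Winkler (see~\cite{BFG,AFKK}), adds up the positions of the lowest black hats modulo an integer of order $(\ln t)/p$. For $p\le\frac12$, it wins with probability $\Omega(p/\ln t)$. We call a strategy \emph{additive} if it has this form, with an arbitrary statistic of a stack taking values in an arbitrary finite abelian group (Definition~\ref{def:additive}).

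\begin{theorem}
\label{thm:hats}
For every $0<\epsilon<1$, there exists $C_\epsilon$ such that for all $0<p\le\frac12$ and $t\ge2$, every additive strategy wins with probability at most
\[
C_\epsilon\max\left\{\frac{p\ln(1/p)}{\ln t},\ p^{2-\epsilon}\right\}.
\]
\end{theorem}

Thus, for up to $\exp(p^{\epsilon-1})$ players, Winkler's strategy is optimal among additive strategies up to a factor $O_\epsilon(\ln(1/p))$. The theorem is informative only for small $p$, and it does not resolve Levine's conjecture.

\paragraph{Rerouting Overview.}
Suppose that the $k$-set $y$ receives the translate $A-g(y)$ of a set $A$ in an abelian group. A coincidence $a-g(y_1)=a'-g(y_2)$ with $a,a'\in A$ forces $y_1$ and $y_2$ to intersect. We would like to show that coincidences with different intersections occupy disjoint, large parts of the group. The difficulty is that many coincidences can pile up on a few points. However, each one can also be written as $a+g(y_2)=a'+g(y_1)$, which is the commutation used in the Pl\"unnecke--Ruzsa inequalities (see~\cite{TV}). We show that after the endpoints $a,a'$ are paired up with maximum entropy, the coincidences cannot pile up in both forms.

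\paragraph{Lower Bound Overview.}
We keep track of a \emph{kernel} $\kappa$ and two disjoint random sets $B_1,B_2$ with $y_1\subseteq B_1\cup\kappa$ and $y_2\subseteq B_2\cup\kappa$. These conditions survive rerouting. We start from the trivial coincidences, where $a=a'$ and $y_1=y_2=\kappa$. If $A$ has density at least $1/n$, then after rerouting, many different kernels meet at a typical point. This lets us form new coincidences with smaller kernels, and after $O(\log n)$ rounds the kernels are single elements. The initial kernels can avoid any prescribed half of $[n]$, so we can make the final ones well distributed over $[n]$. Different singletons occupy disjoint parts of the group, which gives the bound.

To shrink the kernels, we use the spread families of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}, a decomposition of the kind used by Kupavskii and Zakharov~\cite{KZ}, and moment estimates for a planted set, as in Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}.

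\paragraph{On the range of $k$.}
Our moment estimates rely on the fact that two random $k$-sets rarely meet. This fails once $k$ reaches $\sqrt n$. A negative answer to the problem of~\cite{CCH} would need $k$ linear in $n$.

\paragraph{Organization.}
Section~\ref{sec:prelims} contains the definitions and the facts on spread sets and random colorings that we need. We prove the rerouting lemma in Section~\ref{sec:reroute}, Theorem~\ref{thm:main} in Section~\ref{sec:lower}, and Theorem~\ref{thm:hats} in Section~\ref{sec:hats}.

\section{Preliminaries}
\label{sec:prelims}

\noindent\textbf{Notations.}
We write $[n]=\{1,\ldots,n\}$, and a $k$-set is a $k$-element subset of $[n]$. A \emph{weighting} of a finite set is a non-negative function $\sigma$ on it, and $|\sigma|$ is its total weight. The \emph{overlap} of sets $S^1,\ldots,S^m$ is
\[
\ov(S^1,\ldots,S^m):=\sum_i|S^i|-\Big|\bigcup_iS^i\Big| .
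\]
An element that lies in exactly $r\ge1$ of the sets contributes $r-1$ to it.

\paragraph{Bases, squares and hubs.}
We work in finite groups.

\begin{definition}[Base]
A non-empty subset $A$ of a finite abelian group $\Gamma$ is a \emph{base} for $K(n,k)$ if there is a map $g$ from $k$-sets to $\Gamma$ such that $A-g(y_1)$ and $A-g(y_2)$ are disjoint whenever $y_1\cap y_2=\emptyset$. Its \emph{density} is $|A|/|\Gamma|$.
\end{definition}

The passage from the circle to finite groups is known~\cite{CCH}. We include the direction that we use.

\begin{proposition}
\label{prop:finite}
If every base for $K(n,k)$ has density at most $\delta$, then $\chi_g(K(n,k))\ge1/\delta$.
\end{proposition}
\begin{proof}
Let $V$ be the set of $k$-sets. Suppose that $U\subseteq\mathbb{R}/\Z$ has measure $\mu>0$ and that the translates $U-g(y)$ of disjoint $k$-sets are disjoint. Fix an integer $L$. By averaging, there is an $x$ such that
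\[
A=\Big\{u\in[L]^V: x+\sum_yu_yg(y)\in U\Big\}
\]
has at least $\mu L^{|V|}$ elements. Let $e_y$ be the unit vectors. The sets $A-e_y$ lie in $\{0,\ldots,L\}^V$, and those of disjoint $k$-sets are disjoint. So $A$ is a base in $\Z_{L+1}^V$. Letting $L\to\infty$ gives $\mu\le\delta$.
\end{proof}

Fix a base $A\subseteq\Gamma$ with its map $g$.

\begin{definition}[Squares and hubs]
For $S_1,S_2\subseteq[n]$, an \emph{$(S_1,S_2)$-square} is a tuple $Q=(a,a',y_1,y_2)$ with $a,a'\in A$ and $k$-sets $y_1\subseteq S_1$, $y_2\subseteq S_2$ such that
\[
a-g(y_1)=a'-g(y_2).
\]
We call $a,a'$ its \emph{endpoints}. A \emph{hub} is an element of $\Gamma\times\{-,+\}$. The two hubs of $Q$ are $v^-(Q)=(a-g(y_1),-)$ and $v^+(Q)=(a+g(y_2),+)$.
\end{definition}

For a hub $v$ and a $k$-set $y$, we define the \emph{owner} $\own(v,y)$ to be $x+g(y)$ if $v=(x,-)$, and $x-g(y)$ if $v=(x,+)$. If $v$ is a hub of $Q$, then the endpoints of $Q$ are $\own(v,y_1)$ and $\own(v,y_2)$ in some order. The following converse lets us exchange sets between squares with a common hub.

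\begin{proposition}
\label{prop:exchange}
If $\own(v,y_1)$ and $\own(v,y_2)$ lie in $A$, then there is a unique square $Q(v,y_1,y_2)$ with hub $v$ and sets $y_1,y_2$. In particular, $y_1\cap y_2\ne\emptyset$.
\end{proposition}
\begin{proof}
If $v=(x,-)$, the square has $a=x+g(y_1)$ and $a'=x+g(y_2)$. If $v=(x,+)$, it has $a=x-g(y_2)$ and $a'=x-g(y_1)$. The two sets of a square intersect because $A$ is a base.
\end{proof}

Given a weighting $\sigma$ of squares, let every square give half of its weight to each of its endpoints. The total $d(a)$ received by $a\in A$ is the \emph{degree} of $a$. Note that $\sum_ad(a)=|\sigma|$.

\paragraph{Spread sets.}
A random set $P$ is \emph{$R$-spread} if $\Pr[Y\subseteq P]\le R^{-|Y|}$ for every set $Y$. For such a $P$, fixed disjoint sets $X,W$, and $z\ge1$, we have
\begin{equation}
\label{eq:spread}
\E\big[\one[X\subseteq P]\,z^{|P\cap W|}\big]=\sum_{Y\subseteq W}(z-1)^{|Y|}\Pr[X\cup Y\subseteq P]\le R^{-|X|}e^{z|W|/R}.
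\end{equation}
The next lemma is a weighted form of the decomposition in~\cite{ALWZ,KZ}.

\begin{lemma}
\label{lem:decompose}
Let $R\ge1$ and $\lambda,\theta>0$, and let $w$ be a weighting of the $\ell$-element subsets of $[n]$ with all weights at most $\lambda$. The support of $w$ can be partitioned into a remainder of weight less than $\theta$ and a number of pieces, each of which has a core $Z$ with the following properties.
\begin{enumerate}
\item Every member of the piece contains $Z$. If $\kappa$ is drawn from the piece with probability proportional to $w$, then $\kappa\setminus Z$ is $R$-spread.
\item $n^{\ell-|Z|}\ge\theta/(\lambda R^\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
While the remaining sets have weight at least $\theta$, let $w^\uparrow(Z)$ be the weight of the remaining sets that contain $Z$. Choose $Z$ to maximize $R^{|Z|}w^\uparrow(Z)$, and remove the sets that contain $Z$ as a new piece. Comparing $Z$ with its supersets gives the first property. Comparing $Z$ with $\emptyset$ gives $\theta\le R^{|Z|}w^\uparrow(Z)\le R^\ell n^{\ell-|Z|}\lambda$.
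\end{proof}

\paragraph{Random colorings.}
A \emph{coloring} is a vector $\rho\in\{0,1,2\}^n$, where $0$ means uncolored. We write $B_i(\rho)$ for the set of coordinates with value $i$.

Suppose that the coordinates of $\rho$ are independent, and take each of the values $1$ and $2$ with probability $\alpha\le\frac13$. The \emph{thickening} $\rho^*$ of $\rho$ keeps all existing colors. Independently, each uncolored coordinate stays uncolored with probability $\frac1{3(1-2\alpha)}$, and otherwise gets a uniformly random color from $\{1,2\}$. Thus $\rho^*$ is uniform on $\{0,1,2\}^n$. We need the following hypercontractive estimate (see~\cite{Wolff} for sharp results of this type).

\begin{lemma}
\label{lem:thicken}
Suppose that $\alpha>0$ and $\gamma:=192/\ln(1/\alpha)\le1$. Then every non-negative function $F$ of $\rho$ satisfies $\|\E[F\mid\rho^*]\|_2\le\|F\|_{1+\gamma}$.
\end{lemma}
\begin{proof}
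If positive operators are contractions from $L^r$ to $L^2$, where $1\le r\le2$, then so is their tensor product, by Minkowski's inequality (see~\cite{Beckner}). So we may take $n=1$, and we normalize $\E F=1$. Let $\nu$ be the distribution with density $F$, and let $x=\max_{i\in\{1,2\}}|\nu(i)-\alpha|$. Put $G=\E[F\mid\rho^*]$. Then $\|G-1\|_1\le\|F-1\|_1\le4x$. As $\rho^*$ is uniform on three points,
\[
\|G\|_2^2=1+\|G-1\|_2^2\le1+3\|G-1\|_1^2\le1+48x^2 .
\]

Let $D(u)=u\ln\frac u\alpha+(1-u)\ln\frac{1-u}{1-\alpha}$. For $u\le\sqrt\alpha$, the bound $D''(u)\ge1/u$ gives $D(u)\ge(u-\alpha)^2/(2\sqrt\alpha)$. For $u>\sqrt\alpha$, we have $D(u)\ge u(\frac12\ln\frac1\alpha-1)$. In both cases $D(u)\ge\frac14(u-\alpha)^2\ln\frac1\alpha$. By data processing, $\E_\nu\ln F\ge D(\nu(i))$ for $i=1,2$, and hence $\E_\nu\ln F\ge\frac14x^2\ln\frac1\alpha$. Jensen's inequality now gives
\[
\|F\|_{1+\gamma}^2=(\E_\nu F^\gamma)^{2/(1+\gamma)}\ge\exp(\gamma\,\E_\nu\ln F)\ge1+48x^2.\qedhere
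\]
\end{proof}

\section{Rerouting squares through light hubs}
\label{sec:reroute}

In this section, we show that a weighting of squares can be distributed over the hubs about as evenly as it is distributed over its endpoints.

\begin{lemma}
\label{lem:reroute}
Suppose that some weighting of $(S_1,S_2)$-squares has degrees $d$. Then there is a weighting $\sigma$ of $(S_1,S_2)$-squares with the same degrees, and an assignment of every square to one of its two hubs, such that the weights $w(v)$ assigned to the hubs satisfy
\[
\sum_vw(v)^2\le2\sum_{a\in A}d(a)^2 .
\]
\end{lemma}
\begin{proof}
Let $b(a)$ and $b'(a)$ be the weights of the squares having $a$ as their first and second endpoint respectively, so that $b+b'=2d$. Among all weightings of $(S_1,S_2)$-squares with these two marginals, let $\sigma$ maximize $-\sum_Q\sigma(Q)\ln\sigma(Q)$.

Write $\sigma[v]$ for the weight of all the squares with hub $v$. For $Q=(a,a',y_1,y_2)$, write $\sigma[a,y_1]$ for the weight of the squares that agree with $Q$ in those two entries, and define $\sigma[a,y_2]$, $\sigma[a',y_1]$ and $\sigma[a',y_2]$ similarly.

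By Proposition~\ref{prop:exchange}, the squares with a given hub $v$ are indexed by a product set of pairs $(y_1,y_2)$. One endpoint is determined by $y_1$ and the other by $y_2$. If we make $y_1$ and $y_2$ independent on this set while keeping their marginals, then $b$ and $b'$ do not change, and the entropy increases unless they were independent already. So they are independent at every hub of positive weight. For each $Q$ in the support of $\sigma$, this says that
\[
\sigma(Q)\,\sigma[v^-(Q)]=\sigma[a,y_1]\,\sigma[a',y_2],\qquad
\sigma(Q)\,\sigma[v^+(Q)]=\sigma[a,y_2]\,\sigma[a',y_1].
\]

Assign each square to whichever of its hubs has the smaller value of $\sigma[\cdot]$. Since $w(v)\le\sigma[v]$, we get
\[
\sum_vw(v)^2\le\sum_Q\sigma(Q)\sqrt{\sigma[v^-(Q)]\,\sigma[v^+(Q)]}
=\sum_Q\sqrt{\sigma[a,y_1]\,\sigma[a,y_2]}\,\sqrt{\sigma[a',y_1]\,\sigma[a',y_2]},
\]
where the sums are over the support. A square is determined by $(a,y_1,y_2)$, and so $\sum_Q\sigma[a,y_1]\sigma[a,y_2]\le\sum_ab(a)^2$. The same holds for $a'$ and $b'$. By the AM-GM inequality, the last sum in the display is at most $\frac12\sum_a(b(a)^2+b'(a)^2)\le2\sum_ad(a)^2$.
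\end{proof}

\section{Lower bound for Kneser graphs}
\label{sec:lower}

In this section, we prove that every base has density $O_\epsilon(1/n)$. We first construct many squares whose two sets meet in a single element, and then count the hubs that they occupy.

Fix $0<\epsilon<\frac12$. Throughout, $n$ is sufficiently large in terms of $\epsilon$, $2\le k\le n^{1/2-\epsilon}$, and $A\subseteq\Gamma$ is a base for $K(n,k)$ with $|\Gamma|\le n|A|$. Put
\[
c=\frac\epsilon6,\qquad N=n^c,\qquad\xi=\frac kn,\qquad m=\Big\lceil\frac1c\Big\rceil+1,\qquad\beta=1-\frac2N .
\]
The assumption on $k$ says that $\xi k\le N^{-12}$. Let $s_j=(1-c)^jk$ and $z_j=2N\beta^j$, and let $J\ge1$ be the first index with $s_J<2$. As $J=O_\epsilon(\log n)$, we may assume that
\begin{equation}
\label{eq:parameters}
\beta^J\ge\frac23,\qquad e^{4m^2(J+1)/N}\le2,\qquad\frac JN\le\frac1{\sqrt N}\le\frac1{12}.
\end{equation}
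In particular, $N\le z_j\le2N$ for $0\le j\le J$.

\subsection{Shrinking the kernels}

A \emph{sprinkle} gives each uncolored element, independently, color $1$ with probability $1/N$ and color $2$ with probability $1/N$. Start with no element colored. At stage $j$, we let $\rho$ denote the history of the first $j$ sprinkles, and $B_0,B_1,B_2$ the classes of the resulting coloring.

\begin{definition}[System]
A \emph{system at stage $j$} specifies, for every history $\rho$ and every \emph{kernel} $\kappa\subseteq B_0$, a weighting $\sigma_{\rho,\kappa}$ of $(B_1\cup\kappa,B_2\cup\kappa)$-squares. We denote its degrees by $d_{\rho,\kappa}$, and set $d_{\rho,\kappa}=0$ when $\kappa\not\subseteq B_0$. The \emph{mass} of the system is $\frac1{|A|}\E_\rho\sum_\kappa|\sigma_{\rho,\kappa}|$.
\end{definition}

We control how concentrated the kernels are at an endpoint $a$ through the quantities
\[
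M_j(a,X):=\E_\rho\sum_{\kappa^1,\ldots,\kappa^m\supseteq X}z_j^{\,\ov(\kappa^1\setminus X,\ldots,\kappa^m\setminus X)}\prod_{i=1}^md_{\rho,\kappa^i}(a),\qquad X\subseteq[n].
\]
For the rest of this subsection, fix a forbidden set $\Lambda(a)\subseteq[n]$ of size at most $n/2$ for each $a\in A$.

\begin{definition}[Good system]
A system at stage $j$ is \emph{good} if the following hold for all $a\in A$ and $X\subseteq[n]$.
\begin{enumerate}
\item[(G1)] If $d_{\rho,\kappa}(a)>0$, then $|\kappa|\le\max\{1,s_j\}$ and $\kappa\cap\Lambda(a)=\emptyset$.
\item[(G2)] $\E_\rho\sum_\kappa d_{\rho,\kappa}(a)\le1$.
\item[(G3)] $M_j(a,X)\le e^{4m^2(j+1)/N}(2\xi\beta^{-j})^{m|X|}$.
\item[(G4)] The mass is at least $1-6j/N$.
\end{enumerate}
\end{definition}

Take $X=\kappa$ in (G3) and keep only the term $\kappa^1=\cdots=\kappa^m=\kappa$. By~\eqref{eq:parameters}, a good system at a stage $j\le J$ satisfies
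\begin{equation}
\label{eq:moment}
\E_\rho\big[d_{\rho,\kappa}(a)^m\big]\le2(3\xi)^{m|\kappa|}.
\end{equation}

\begin{lemma}
\label{lem:start}
There is a good system at stage $0$.
\end{lemma}
\begin{proof}
For each $a\in A$, distribute weight $1$ uniformly over the squares $(a,a,y,y)$ with $y\cap\Lambda(a)=\emptyset$, and give such a square the kernel $y$. Properties (G1), (G2) and (G4) are immediate. A uniformly random $k$-subset of $[n]\setminus\Lambda(a)$ is $\frac1{2\xi}$-spread. Reveal $\kappa^1,\ldots,\kappa^m$ in turn, and apply~\eqref{eq:spread} to each, with $W$ the union of the earlier sets minus $X$. As $|W|\le mk$, we obtain
\[
M_0(a,X)\le\big((2\xi)^{|X|}e^{4mN\xi k}\big)^m\le e^{4m^2/N}(2\xi)^{m|X|}.\qedhere
\]
\end{proof}

The main step of the proof is the following lemma.

\begin{lemma}
\label{lem:step}
If there is a good system at a stage $j<J$, then there is one at stage $j+1$.
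\end{lemma}
\begin{proof}
Let $s=s_j$, so that $2\le s\le k$. Call a kernel \emph{long} if its size exceeds $\max\{1,s_{j+1}\}$. The size $\ell$ of a long kernel of positive weight satisfies $2\le\ell\le s\le2\ell$. Put
\[
R=sN^2,\qquad\lambda_\ell=N(\xi N)^\ell,\qquad\theta=\frac1{nsN}.
\]
We construct the new system in four steps, and then verify that it is good. The first three steps affect only the long kernels.

\medskip\noindent\textbf{Step 1: Removing large degrees.}
For each $\rho$ and each long $\kappa$, delete the squares of $\sigma_{\rho,\kappa}$ that have an endpoint $a$ with $d_{\rho,\kappa}(a)>(\xi N)^{|\kappa|}$. The deleted weight is at most twice the sum of these degrees. By~\eqref{eq:moment}, the mass lost is at most
\[
2\sum_{\ell\ge2}n^\ell\,\frac{2(3\xi)^{m\ell}}{(\xi N)^{(m-1)\ell}}=4\sum_{\ell\ge2}\Big(\frac{3^mk}{N^{m-1}}\Big)^\ell\le\frac1N,
\]
where we used $N^{m-1}\ge n$ and $k\le\sqrt n$.

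\medskip\noindent\textbf{Step 2: Rerouting.}
For each $\rho$ and each long $\kappa$ of size $\ell$, apply Lemma~\ref{lem:reroute} to what remains of $\sigma_{\rho,\kappa}$. The degrees do not change. Let $w_{\rho,v}(\kappa)$ be the weight assigned to the hub $v$. Then
\[
\sum_vw_{\rho,v}(\kappa)^2\le2(\xi N)^\ell\,|\sigma_{\rho,\kappa}| .
\]
Delete the squares assigned to hubs with $w_{\rho,v}(\kappa)>\lambda_\ell$. Their weight is at most $\frac2N|\sigma_{\rho,\kappa}|$. The mass is at most $1$ by (G2), so we lose mass at most $2/N$.

\medskip\noindent\textbf{Step 3: Finding cores.}
For each $\rho$, each hub $v$ and each size $\ell\le s$ of long kernels, apply Lemma~\ref{lem:decompose} to the remaining weighting $w_{\rho,v}$ of the kernels of size $\ell$, with parameters $R,\lambda_\ell,\theta$. Delete the squares assigned to $v$ whose kernels are in the remainder. There are $2|\Gamma|\le2n|A|$ hubs, so the mass lost is at most $2ns\theta=2/N$.

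We claim that every core $Z$ has size at most $s_{j+1}$. As $\ell\ge2$ and $s\le k$,
\[
(\xi s)^\ell\le s^2\xi^2(\xi k)^{\ell-2}=\frac{s^2(\xi k)^{\ell-1}}n\le\frac{s^2N^{-6\ell}}n .
\]
Using also $s\le2\ell\le2^\ell$ and $N\ge8$, we get
\[
n^{\ell-|Z|}\ge\frac\theta{\lambda_\ell R^\ell}=\frac1{nsN^2(\xi sN^3)^\ell}\ge\frac{N^{3\ell-2}}{s^3}\ge N^\ell=n^{c\ell}.
\]
Thus $|Z|\le(1-c)\ell\le s_{j+1}$.

\medskip\noindent\textbf{Step 4: Exchanging and sprinkling.}
Fix $\rho$. A \emph{proposal} is a tuple $(Q,Z,P_1,P_2)$, where $Z,P_1,P_2$ are disjoint subsets of $B_0$ and $Q$ is a $(B_1\cup Z\cup P_1,\,B_2\cup Z\cup P_2)$-square. We make a weighted list of proposals.

A square $Q$ whose kernel $\kappa$ is not long gives the proposal $(Q,\kappa,\emptyset,\emptyset)$, with its current weight.

Next, consider a piece from Step 3, with hub $v$, core $Z$ and total weight $w$. Draw two independent samples, with probability proportional to weight, from the pairs (kernel, square assigned to $v$) in this piece. Let $\kappa_1,\kappa_2$ be their kernels, and let $P_i=\kappa_i\setminus Z$. Let $y_1$ be the first set of the first square, and $y_2$ the second set of the second square. If $P_1\cap P_2=\emptyset$, then by Proposition~\ref{prop:exchange},
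\[
(Q(v,y_1,y_2),Z,P_1,P_2)
\]
is a proposal. We give it weight $w$ times the probability of the two samples. The other outcomes are discarded. Since $|P_1|\le s$ and $P_2$ is $R$-spread, they have probability at most $s/R\le1/N$.

Now perform the next sprinkle, obtaining a history $\rho'$. It \emph{accepts} a proposal if it gives color $1$ to all of $P_1$, gives color $2$ to all of $P_2$, and leaves $Z$ uncolored. In that case, $Q$ is a $(B_1(\rho')\cup Z,B_2(\rho')\cup Z)$-square and $Z\subseteq B_0(\rho')$. Let
\[
L=\frac{\one[\text{the proposal is accepted}]}{\Pr[\text{the proposal is accepted}\mid\rho]}.
\]
We add $Q$ to $\sigma_{\rho',Z}$ with $L$ times the weight of the proposal. This defines the system at stage $j+1$. As $\E[L\mid\rho]=1$, the total mass lost in the four steps is at most $6/N$, which proves (G4).

\medskip\noindent\textbf{The new degrees.}
Fix $\rho$ and $a$. The endpoints of $Q(v,y_1,y_2)$ are $\own(v,y_1)$, inherited from the first sample, and $\own(v,y_2)$, inherited from the second. An old square in a piece is used with its full weight as the first sample, when it passes on one endpoint, and again as the second sample, when it passes on the other. So the contributions of the proposals to the degree of $a$ can be listed as follows.
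\begin{itemize}
\item Choose an old kernel $\kappa$, a set $Z\subseteq\kappa$, a side $b\in\{1,2\}$, and a piece if $\kappa$ is long. The choices with a given $\kappa$ have total weight at most $d_{\rho,\kappa}(a)$.
\item Given this choice, draw a set $P$ of size at most $s$ from an $R$-spread distribution. This is the part of the other sample's kernel outside $Z$. If $\kappa$ is not long, then $Z=\kappa$ and $P=\emptyset$.
\item If $P\cap\kappa=\emptyset$, contribute $L$ to $d_{\rho',Z}(a)$, where $L$ is formed from $Z$, $P_b=\kappa\setminus Z$ and $P_{3-b}=P$. Otherwise contribute nothing.
\end{itemize}
Property (G1) follows from $Z\subseteq\kappa$ and Step 3, and (G2) follows from $\E[L\mid\rho]=1$.

To prove (G3), expand $M_{j+1}(a,X)$ over $m$ contributions $(\kappa^i,Z^i,P^i,L^i)$ with $X\subseteq Z^i$ and $P^i\cap\kappa^i=\emptyset$. We claim that, with the expectation over the new sprinkle,
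\begin{equation}
\label{eq:plant}
z_{j+1}^{\,\ov(Z^i\setminus X:\ i\in[m])}\ \E\Big[\prod_iL^i\Big]\le\beta^{-m|X|}\,z_j^{\,\ov((\kappa^i\cup P^i)\setminus X:\ i\in[m])}.
\end{equation}
Both sides are products over the elements of $[n]$. The $i$th contribution prescribes the outcome of the sprinkle exactly on $\kappa^i\cup P^i$. Consider an element that lies in $r\ge1$ of these sets. If two prescriptions disagree on it, the left side is zero. If all give it the same color, it is outside $X$, and its factor on the left is $N^{r-1}\le z_j^{r-1}$. If all leave it uncolored and it is outside $X$, its factor is $(z_{j+1}/\beta)^{r-1}=z_j^{r-1}$. An element of $X$ has the factor $\beta^{-(m-1)}$. This proves~\eqref{eq:plant}.

Let $W_i=\kappa^1\cup\cdots\cup\kappa^m\cup P^1\cup\cdots\cup P^{i-1}$, so that $|W_i|\le2ms$. Adding the sets $P^i$ one at a time gives
\[
\ov((\kappa^i\cup P^i)\setminus X:\ i\in[m])=\ov(\kappa^i\setminus X:\ i\in[m])+\sum_i|P^i\cap W_i| .
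\]
Substitute this in~\eqref{eq:plant}. All terms are non-negative, so we may now drop the conditions $P^i\cap\kappa^i=\emptyset$ and average over $P^m,\ldots,P^1$ in this order. By~\eqref{eq:spread}, each average gives a factor of at most $e^{2msz_j/R}\le e^{4m/N}$. Summing over the remaining choices, all of which have $X\subseteq\kappa^i$, and averaging over $\rho$, we get
\[
M_{j+1}(a,X)\le e^{4m^2/N}\beta^{-m|X|}M_j(a,X).
\]
This proves (G3).
\end{proof}

\subsection{Counting hubs}

There are no $(B_1,B_2)$-squares, as $B_1$ and $B_2$ are disjoint. So in a good system at stage $J$, all kernels of positive weight are singletons.

From now on, $\rho$ denotes just the coloring after $J$ sprinkles. Its coordinates are independent, and take each color with probability $\alpha=(1-\beta^J)/2$. By~\eqref{eq:parameters}, $0<\alpha\le J/N\le N^{-1/2}$.

Let $\mathcal C$ be the set of all families $(\sigma_{\rho,h})$, where $h\in B_0(\rho)$ and $\sigma_{\rho,h}$ is a weighting of $(B_1\cup\{h\},B_2\cup\{h\})$-squares, whose degrees $d_{\rho,h}$ and mean degrees $f(a,h):=\E_\rho d_{\rho,h}(a)$ satisfy
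\[
\sum_{a,h}f(a,h)\ge\frac{|A|}2,\qquad\sum_hf(a,h)\le1\ \text{ for all }a,\qquad\E_\rho\big[d_{\rho,h}(a)^2\big]\le1\ \text{ for all }a,h.
\]
As before, $d_{\rho,h}=0$ if $h$ is colored. The set $\mathcal C$ is compact and convex. We now use our freedom in choosing the forbidden sets.

\begin{lemma}
\label{lem:flat}
Some member of $\mathcal C$ satisfies $\sum_{a,h}f(a,h)^2\le2|A|/n$.
\end{lemma}
\begin{proof}
For any forbidden sets $\Lambda(a)$ of size at most $n/2$, Lemmas~\ref{lem:start} and~\ref{lem:step} give a good system at stage $J$. Take its conditional expectation given the final coloring. By (G2), (G4), \eqref{eq:parameters}, \eqref{eq:moment} and Jensen's inequality, the result lies in $\mathcal C$. By (G1), its mean degree at $(a,h)$ is zero whenever $h\in\Lambda(a)$. In particular, $\mathcal C$ is non-empty.

Choose a member of $\mathcal C$ whose mean degrees $f$ minimize $\sum f(a,h)^2$. Let $\Lambda(a)=\{h:f(a,h)>2/n\}$, which has size at most $n/2$. Let $f'$ be the mean degrees of the member constructed above for these sets. By convexity and minimality, $\sum f\cdot(f'-f)\ge0$. Thus
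\[
\sum_{a,h}f(a,h)^2\le\sum_{a,h}f(a,h)f'(a,h)\le\frac2n\sum_{a,h}f'(a,h)\le\frac{2|A|}n.\qedhere
\]
\end{proof}

Lemma~\ref{lem:flat} bounds the mean degrees, whereas we need to bound the degrees for a single coloring. Thickening achieves this at the cost of a constant factor.

\begin{theorem}
\label{thm:base}
For every $0<\epsilon<\frac12$, there exists $C$ such that for $1\le k\le n^{1/2-\epsilon}$, every base for $K(n,k)$ has density at most $C/n$.
\end{theorem}
\begin{proof}
The claim is immediate if $n$ is bounded, if $k=1$, or if $|\Gamma|>n|A|$. So we may work under the assumptions of this section. Take the family from Lemma~\ref{lem:flat}, and let $\rho^*$ be the thickening of $\rho$, with classes $B_0^*,B_1^*,B_2^*$. For $h\in B_0^*$, define
\[
\sigma^*_h=\E[\sigma_{\rho,h}\mid\rho^*].
\]
This is a weighting of $(B_1^*\cup\{h\},B_2^*\cup\{h\})$-squares. Let $d_h^*$ be its degrees, with $d_h^*=0$ for $h\notin B_0^*$, and let $T=\sum_{h\in B_0^*}|\sigma_h^*|$. An uncolored element stays uncolored with probability at least $\frac13$, so $\E T\ge|A|/6$.

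We apply Lemma~\ref{lem:thicken}, in which $\gamma\le384/(c\ln n)\le\frac14$. Fix $a$ and $h$, and put $F(\rho)=d_{\rho,h}(a)$ and $\eta=2\gamma/(1+\gamma)$. By H\"older's inequality and $\|F\|_1\le\|F\|_2\le1$,
\[
\E\big[d_h^*(a)^2\big]\le\|F\|_{1+\gamma}^2\le\|F\|_1^{2-2\eta}\|F\|_2^{2\eta}\le f(a,h)^{2-4\gamma}.
\]
Let $C_0=e^{3072/c}\ge n^{8\gamma}$. The right side is at most $C_0f(a,h)^2$ if $f(a,h)\ge n^{-2}$, and at most $n^{-2}$ otherwise. Therefore
\begin{equation}
\label{eq:second}
\E\sum_{a,h}d_h^*(a)^2\le\frac{3C_0|A|}n .
\end{equation}

Now fix $\rho^*$, and apply Lemma~\ref{lem:reroute} to each $\sigma_h^*$. No hub receives weight from two different elements $h,h'\in B_0^*$. Indeed, such a hub $v$ would have $k$-sets $y_1\subseteq B_1^*\cup\{h\}$ and $y_2\subseteq B_2^*\cup\{h'\}$ with both owners in $A$. These sets are disjoint, which contradicts Proposition~\ref{prop:exchange}. Hence the total weights $w(v)$ at the hubs satisfy $\sum_vw(v)^2\le2\sum_{a,h}d_h^*(a)^2$. There are $2|\Gamma|$ hubs, so the Cauchy--Schwarz inequality gives
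\[
T^2=\Big(\sum_vw(v)\Big)^2\le4|\Gamma|\sum_{a,h}d_h^*(a)^2 .
\]
Taking expectations and using~\eqref{eq:second}, we get $|A|^2/36\le12C_0|\Gamma||A|/n$. That is, $|A|/|\Gamma|\le432C_0/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Theorem~\ref{thm:base} and Proposition~\ref{prop:finite}. For the upper bound, color each $k$-set by its least element. When $k=\lfloor n^{1/2-\epsilon}\rfloor$, we have $\chi_f=n/k\le2n^{1/2+\epsilon}$, and so $\chi_g\ge\chi_f^{2-4\epsilon}$ for large $n$. Letting $\epsilon$ tend to $0$ slowly gives the last claim.
\end{proof}

\section{Additive strategies in Levine's hat puzzle}
\label{sec:hats}

A stack of $H$ hats is a vector $x\in\{0,1\}^H$, where $1$ stands for black. The height $H$ is arbitrary. The stacks $x_1,\ldots,x_t$ are drawn independently from the product measure $\mu_p$.

\begin{definition}[Additive strategy]
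\label{def:additive}
An \emph{additive strategy} consists of a finite abelian group $\Gamma$ and maps $u:\{0,1\}^H\to\Gamma$ and $\phi:\Gamma\to[H]$. The players share a uniformly random $r\in\Gamma$, independent of the hats, and player $i$ names the position
\[
\phi\Big(r+\sum_{j\ne i}u(x_j)\Big).
\]
\end{definition}

For example, let $\Gamma=\Z_L$ with $L=\lceil\ln(2t)/p\rceil\le H$, let $u(x)$ be the position of the lowest black hat ($0$ if there is none), and let $\phi(b)$ be the element of $[L]$ congruent to $-b$. The players win if every stack has a black hat among its first $L$ and $r+\sum_ju(x_j)=0$. This has probability at least $1/(2L)$, and is Winkler's strategy.

To turn a strategy into a base, we identify the hat positions at random, so that every $k$-set becomes a sample from $\mu_p$. This device is used for the hat puzzle in~\cite{AFKK}, and in the form of random minors of Boolean functions in~\cite{BGS}.

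\begin{proof}[Proof of Theorem~\ref{thm:hats}]
Let
\[
k=\left\lfloor\min\left\{\frac{\ln t}{4\ln(e/p)},\ p^{\epsilon-1}\right\}\right\rfloor .
\]
If $k=0$, then $\ln t<4\ln(e/p)$, and the bound holds because a single player is correct with probability $p$. Otherwise, let $n=\lfloor k/p\rfloor$, so that $n\ge2k$ and $n\ge k/(2p)$. It suffices to show that the winning probability is $O_\epsilon(1/n)$, and for this we may assume that $n$ is large. From $1/p\ge k^{1+\epsilon}$ we get $n\ge k^{2+\epsilon}/2$, and hence $k\le n^{1/2-\epsilon/8}$. We also have $t\ge e^4$ and
\[
n\le\binom nk\le(e/p)^k\le t^{1/4}.
\]

Say that a stack $x$ \emph{fails at} $a\in\Gamma$ if its hat in position $\phi(a-u(x))$ is not black. Let $e(a)$ be the probability of this for $x\sim\mu_p$. The sum $a=r+\sum_ju(x_j)$ is uniform and independent of the stacks, and player $i$ is wrong exactly when $x_i$ fails at $a$. Put $A_0=\{a:e(a)\le t^{-1/2}\}$. The winning probability is then
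\begin{equation}
\label{eq:win}
\E_a\big[(1-e(a))^t\big]\le\frac{|A_0|}{|\Gamma|}+e^{-\sqrt t}\le\frac{|A_0|}{|\Gamma|}+\frac1n .
\end{equation}

Choose $\pi:[H]\to[n]\cup\{*\}$ with independent values, where each element of $[n]$ has probability $p/k$. For a $k$-set $y$, let $x^y$ be the stack whose black positions are $\pi^{-1}(y)$. Each $x^y$ has distribution $\mu_p$. Let $A$ consist of the $a\in A_0$ at which no $x^y$ fails. By the union bound, each $a\in A_0$ is excluded with probability at most $t^{-1/4}\le\frac12$. So we can fix $\pi$ with $|A|\ge|A_0|/2$.

Put $g(y)=u(x^y)$. Suppose that $a-g(y_1)=a'-g(y_2)=b$ with $a,a'\in A$. Then position $\phi(b)$ is black in both $x^{y_1}$ and $x^{y_2}$, and so $\pi(\phi(b))\in y_1\cap y_2$. Thus $A$ is either empty or a base for $K(n,k)$. Theorem~\ref{thm:base} gives $|A_0|/|\Gamma|=O_\epsilon(1/n)$, and~\eqref{eq:win} completes the proof.
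\end{proof}

\end{document}
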